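\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Harnack type inequality for an inhomogeneous integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Coville's Harnack type inequalities for a nonlocal equation whose dispersal distance $g$ depends on the position and may vanish. The supremum and the infimum of a solution $u$ are both compared with one weighted integral, $\int g^Nu$, where $N$ is large. This makes any geometric work on the level sets of $g$ or on the boundary unnecessary. The argument also gives more: it needs no cone condition, it only uses the local integrability of $g^{-d}$, and the inequality holds where $g$ vanishes.
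\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Harnack inequality for the equation
\begin{equation}\label{eq}
\int_\Omega J\left(\frac{x-y}{g(y)}\right)\frac{u(y)}{g^d(y)}\,dy-b(x)u(x)=0\qquad\text{for all }x\in\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a connected open set, bounded or not. The kernel comes from the dispersal model of Cort\'azar, Coville, Elgueta and Mart\'inez \cite{CCEM}, in which an individual at $y$ jumps by a distance of at most $g(y)$. We assume that, for some positive constants $m_0$, $M_0$, $\beta$ and $r_0\le1$,
\begin{align}
&J\text{ is Borel and }m_0\chi_{B(0,r_0)}\le J\le M_0\chi_{B(0,1)},\tag{H1}\\
&g\text{ is measurable, }0\le g\le\beta\text{ and }g^{-d}\in L^1_{loc}(\Omega),\tag{H2}\\
&b\in C(\bar\Omega)\text{ and }b>0.\tag{H3}
\end{align}
By a \emph{solution} we mean a nonnegative function $u\in C(\Omega)$ satisfying \eqref{eq}. Values of $u$ on $\partial\Omega$, when they appear, are those of a continuous extension.

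Harnack inequalities for mean value equations go back to Veech \cite{V} and to Cornea and Vesel\'y \cite{CV}, whose kernels are locally nondegenerate. Coville \cite{Co} allowed $g$ to vanish and the compact set to reach the boundary. Estimates of this kind serve to construct principal eigenfunctions in unbounded domains \cite{Co10}. To state his main result, put
\[
\mathcal S:=\{x\in\bar\Omega: g(x)=0\},\qquad W_\eta:=\{x\in\Omega:g(x)>\eta\},\qquad \Omega(\omega):=\bigcup_{x\in\omega}B(x,\beta).
\]

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Co}}]\label{thm-co}
Assume (H1)--(H3), with $g^{-d}\in L^p_{loc}(\Omega)$ for some $p>1$, and assume that $\mathcal S$ stays away from $\partial\Omega$. Let $\omega\subset\bar\Omega$ be compact. For every small $\eta>0$ there are a compact set $\omega'\subset\Omega(\omega)\cap\Omega$ and a constant $C$ such that
\begin{itemize}
\item[(i)] $\omega'$ contains $\{x\in\Omega(\omega)\cap W_\eta: d(x,\partial(\Omega(\omega)\cap W_\eta))>\eta\}$;
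\item[(ii)] every positive solution satisfies $u(x)\le Cu(y)$ for $x\in\omega$ and $y\in\omega'\cap\omega$.
\end{itemize}
If $\omega$ satisfies a uniform inner cone condition, then (ii) also holds for $y\in\omega\cap W_{2\eta}$.
\end{theorem}

The hypothesis on $\mathcal S$ is printed in \cite{Co} as $\Omega\cap\mathcal S\subset\subset\Omega$. It is understood there to include that $g$ is bounded below near each point of $\partial\Omega$: see the comment after Corollary 1.6 of that paper and Step 2 of the proof of its Theorem 1.4. The connectedness of $\Omega$ is assumed in its Lemmas 4.1 and 4.3. We keep both conventions, and we show in Section \ref{s-comments} that the statement is false without either of them.

The proof in \cite{Co} combines a covering argument on annuli, a chain of balls, a contraction estimate between $L^1$ norms on smooth nested subsets of $W_\eta$, an absorption argument and a cone construction. Its chaining argument was adapted to one-dimensional operators with a drift and a nondegenerate kernel in \cite{CH,TZ}. We know of no other proof of Theorem \ref{thm-co}.

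We obtain Theorem \ref{thm-co} from a stronger statement that is easier to prove. Let
\[
\Omega^*:=\Omega\cup\{\xi\in\partial\Omega:\ g\ge\alpha\text{ a.e.\ in }\Omega\cap B(\xi,\alpha)\text{ for some }\alpha>0\}.
\]
In the setting of Theorem \ref{thm-co} we have $\Omega^*=\bar\Omega$.

\begin{theorem}\label{thm-main}
Assume (H1)--(H3) and let $\omega\subset\Omega^*$ be compact. There are an open set $U\subset\R^d$ containing $\omega$ and a constant $C$ such that every solution satisfies
\[
\sup_{U\cap\Omega}u\le C\inf_{U\cap\Omega}u .
\]
In particular, $u(x)\le Cu(y)$ for all $x,y\in\omega$.
\end{theorem}

Thus the parameter $\eta$, the set $\omega'$, the cone condition and the restriction $p>1$ can all be dropped. When $\omega\subset\Omega$, and in particular when $\Omega=\R^d$, no hypothesis on $\mathcal S$ is needed. When $\Omega$ is bounded and $g$ is bounded below near $\partial\Omega$, we get $\sup_\Omega u\le C\inf_\Omega u$ for an arbitrary boundary. These cases contain Corollaries 1.5 and 1.7 and Theorem 2.2 of \cite{Co}.

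\section{Comments and strategy}\label{s-comments}

We first check that the two conventions above are necessary. These examples are not used in the proofs.

\begin{example}[$\Omega$ must be connected]
Let $\Omega=(0,\frac12)\cup(2,\frac52)$, $J=\frac12\chi_{(-1,1)}$, $g=1$ and $b=\frac14$. Every locally constant function satisfies \eqref{eq}, so the values on the two components cannot be compared.
\end{example}

\begin{example}[A condition on $g$ at $\omega\cap\partial\Omega$ is needed]
Let $\Omega=\R\times(0,1)$, $g(y)=2y_2$ and $b=\pi/4$, and let $J$ be the indicator function of the disc $\{4|z|^2<1+2z_2\}$. Then (H1)--(H3) hold, $g^{-2}$ is locally bounded in $\Omega$, and $\Omega\cap\mathcal S=\emptyset$. Equation \eqref{eq} reads $u=Pu$, where
\[
Pv(x):=\frac1\pi\int_{\Delta(x)\cap\Omega}v(y)\,\frac{dy}{y_2^2},\qquad\Delta(x):=\{y:|x-y|^2<x_2y_2\}.
\]
The set $\Delta(x)$ is the hyperbolic disc of centre $x$ and area $\pi$ in the upper half-plane, and harmonic functions have the mean value property on it for the hyperbolic area $dy/y_2^2$. For $\varepsilon>0$, consider the harmonic function
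\[
h(x):=\frac{\varepsilon(x_2+\varepsilon)}{x_1^2+(x_2+\varepsilon)^2}\in(0,1].
\]
Since $h-x_2\le0\le h$ on $\{x_2\ge1\}$, we have $Ph\le h$ and $P(h-x_2)\ge h-x_2$. Hence $P^nh$ decreases to a function $u=Pu\ge0$ with $h-x_2\le u\le h$. As $Pu$ is continuous on $\{x_2>0\}$, it follows that $u\in C(\bar\Omega)$ and $u(0,0)=1$. The zero set of $u$ is open and closed in $\Omega$, so $u>0$. But $u(0,\frac12)\le2\varepsilon$. Letting $\varepsilon\to0$, we see that the conclusions of Theorem \ref{thm-co} fail for $\omega=[-1,1]\times[0,1]$.
\end{example}

We now describe the proof. The difficulty lies in the region where $g$ is small. We keep this region and damp it with the weight $g^N$, for which two observations suffice.
\begin{itemize}
\item Because $g^{-d}$ is locally integrable, a fixed proportion of the jumps from a point where $g$ is small land where $g$ is at least twice as large. Testing the equation with $g^N$ therefore gains a factor $2^N$. For large $N$ this bounds $\int g^Nu$ by $\inf u$.
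\item A $1$-Lipschitz cut-off changes by at most $g(y)$ along a jump from $y$. The error made by localising with its power $N+d$ is therefore of size $\int g^Nu$. This bounds $\sup u$ by $\int g^Nu$, for every $N$.
\end{itemize}
Near a point where $g$ is bounded below, both estimates are immediate. This is why the shape of the boundary plays no role.

Several ingredients are borrowed. The division into a weak Harnack inequality and a local supremum bound, the use of a power of a cut-off, and chains of balls are classical in elliptic theory; see \cite[Chapters 8 and 9]{GT}. Testing with a function that grows along jumps is the Lyapunov function method for Markov chains \cite{MT}. Integrating \eqref{eq} in $x$, and absorbing a term by the smallness of $\int g^{-d}$, both appear in \cite{Co}. What we add is the weight $g^N$, together with neighbourhoods of a point that are adapted to $g$.

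Section \ref{s-prelim} fixes the notation. Section \ref{s-local} proves the two local estimates, and Section \ref{s-harnack} deduces the theorems.

\section{Preliminaries}\label{s-prelim}

Balls are open. Integrals, suprema and infima over a set are taken over its intersection with $\Omega$. The letter $u$ denotes an arbitrary solution. \emph{All constants, exponents and radii are independent of $u$}, and $C$ may change from line to line.

Let $d\mu:=g^{-d}dy$. By (H2), $g>0$ a.e., and $\mu(B(\xi,\rho))\to0$ as $\rho\to0$ for every $\xi\in\Omega$. We use the equation only through the following consequence of (H1): for $x\in\Omega$,
\begin{equation}\label{two}
m_0\int_{\{y:\,|x-y|<r_0g(y)\}}u\,d\mu\ \le\ b(x)u(x)\ \le\ M_0\int_{\{y:\,|x-y|<g(y)\}}u\,d\mu .
\end{equation}

\begin{lemma}\label{lem-jump}
Let $N\ge0$, let $A\subset\Omega$ be measurable and let $B$ be a ball meeting $\Omega$. If $|x-y|<r_0g(y)$ for all $x\in B$ and $y\in A$, then $\int_Ag^Nu\,dy\le C\inf_Bu$.
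\end{lemma}

\begin{proof}
For $x\in B\cap\Omega$, \eqref{two} gives $\int_Ag^Nu\,dy\le\beta^{N+d}\int_Au\,d\mu\le\beta^{N+d}m_0^{-1}(\sup_Bb)\,u(x)$.
\end{proof}

\section{Local weighted estimates}\label{s-local}

We begin with the bound from below.

\begin{lemma}\label{lem-inf}
Let $\xi\in\Omega^*$. There is $N\ge0$ such that, for every small $\rho>0$,
\begin{equation}\label{weak}
\int_{B(\xi,\rho)}g^Nu\,dy\le C\inf_{B(\xi,\rho)}u .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa:=r_0/2$, $\theta:=\frac12|B(0,\kappa)|$ and $\bar b:=\sup_{B(\xi,1+\beta)}b$. Choose $N\ge0$ with $m_0\theta2^N\ge2\bar b$. For $\rho\le1$, let
\[
E:=\{y\in\Omega:|y-\xi|<\rho+\kappa g(y)\},\qquad E_0:=\{y\in E:\kappa g(y)<2\rho\},\qquad E_1:=E\setminus E_0 .
\]
Then $B(\xi,\rho)\cap\Omega\subset E\subset B(\xi,1+\beta)$ and $E_0\subset B(\xi,3\rho)$. For $x\in B(\xi,\rho)$ and $y\in E_1$ we have $|x-y|<2\rho+\kappa g(y)\le r_0g(y)$, so Lemma \ref{lem-jump} applies with $A=E_1$. It remains to prove that
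\begin{equation}\label{claim}
\int_{E_0}g^Nu\,dy\le\int_{E_1}g^Nu\,dy .
\end{equation}

If $\xi\in\partial\Omega$, then $E_0$ is a null set for small $\rho$, by the definition of $\Omega^*$.

If $\xi\in\Omega$, take $\rho$ so small that $B(\xi,5\rho)\subset\Omega$ and $2^d\mu(B(\xi,5\rho))\le\theta$. Let $y\in E_0$ with $g(y)>0$. The ball $B(y,\kappa g(y))$ lies in $B(\xi,5\rho)$ and has volume $2\theta g(y)^d$. The part of it where $g<2g(y)$ has volume at most $(2g(y))^d\mu(B(\xi,5\rho))\le\theta g(y)^d$. Hence the set
\[
F_y:=\{x\in B(y,\kappa g(y)):g(x)\ge2g(y)\}
\]
has volume at least $\theta g(y)^d$. Moreover $F_y\subset E$, because $|x-\xi|<\rho+2\kappa g(y)\le\rho+\kappa g(x)$ for $x\in F_y$. Multiply the first inequality of \eqref{two} by $g(x)^N$ and integrate over $x\in E$. By Tonelli's theorem,
\[
\bar b\int_Eg^Nu\,dx\ \ge\ m_0\int_{E_0}\Big(\int_{F_y}g^N\,dx\Big)u(y)\,d\mu(y)\ \ge\ m_0\theta2^N\int_{E_0}g^Nu\,dy\ \ge\ 2\bar b\int_{E_0}g^Nu\,dy .
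\]
The last integral is finite, since $u$ is continuous on $\overline{B(\xi,3\rho)}$. This gives \eqref{claim}.
\end{proof}

The bound from above holds for every exponent.

\begin{lemma}\label{lem-sup}
Let $\xi\in\Omega^*$ and $N\ge0$. For every small $\rho>0$ there is a constant $C$ such that
\[
\sup_{B(\xi,\rho/2)}u\le C\int_Dg^Nu\,dy,\qquad\text{where }D:=\{y\in\Omega:|y-\xi|<\rho+g(y)\}.
\]
\end{lemma}

\begin{proof}
Let $\rho\le1$. Put $q:=N+d$, $\Lambda:=2^qM_0/\inf_{B(\xi,1)}b$, $\varphi(x):=(\rho-|x-\xi|)_+$ and
\[
I:=\int_{B(\xi,\rho)}\varphi^qu\,d\mu,\qquad T:=\int_Dg^qu\,d\mu=\int_Dg^Nu\,dy .
\]
If $x\in B(\xi,\rho)$ and $|x-y|<g(y)$, then $y\in D$ and $\varphi(x)\le\varphi(y)+g(y)$, so that $\varphi(x)^q\le2^q(\varphi(y)^q+g(y)^q)$. The second inequality of \eqref{two} therefore yields
\begin{equation}\label{cut}
\varphi(x)^qu(x)\le\Lambda(I+T)\qquad\text{for }x\in B(\xi,\rho)\cap\Omega .
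\end{equation}
Since $\varphi\ge\rho/2$ on $B(\xi,\rho/2)$, it remains to prove that $I\le T$.

If $\xi\in\partial\Omega$ and $\rho$ is small, then $\varphi\le\rho\le g$ a.e.\ in $B(\xi,\rho)\cap\Omega$, so $I\le T$.

If $\xi\in\Omega$, take $\rho$ so small that $\overline{B(\xi,\rho)}\subset\Omega$ and $\Lambda\mu(B(\xi,\rho))\le\frac12$. Then $I$ is finite, and integrating \eqref{cut} with respect to $\mu$ gives $I\le\frac12(I+T)$.
\end{proof}

\section{Harnack type inequalities}\label{s-harnack}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Call a ball \emph{good} if it meets $\Omega$ and \eqref{weak} holds on it for some $N$ and $C$. By Lemma \ref{lem-inf}, all small balls centred at a given point of $\Omega^*$ are good.

\smallskip
\noindent\textbf{Step 1.} For every good ball $B$ and every ball $B'$ meeting $\Omega$,
\begin{equation}\label{chain}
\inf_{B'}u\le C\inf_Bu .
\end{equation}
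Indeed, if $B\cap B'\cap\Omega\ne\emptyset$, then $\int_{B\cap B'}g^N\,dy>0$ and
\[
\Big(\inf_{B'}u\Big)\int_{B\cap B'}g^N\,dy\le\int_Bg^Nu\,dy\le C\inf_Bu .
\]
In general, join $B'$ to $B$ by a path in $\Omega$, cover the path by a finite chain of good balls contained in $\Omega$, and apply this inequality along the chain.

\smallskip
\noindent\textbf{Step 2.} For every good ball $B$, every bounded measurable $A\subset\Omega$, and all $\eta>0$ and $N\ge0$,
\begin{equation}\label{tail}
\int_{A\cap W_\eta}g^Nu\,dy\le C\inf_Bu .
\end{equation}
To see this, cover $A$ by finitely many balls $B'$ of diameter $r_0\eta$ that meet $\Omega$. Lemma \ref{lem-jump} gives $\int_{B'\cap W_\eta}g^Nu\,dy\le C\inf_{B'}u$ for each of them. Apply \eqref{chain} and sum.

\smallskip
\noindent\textbf{Step 3.} Let $\xi\in\omega$, take $N$ from Lemma \ref{lem-inf}, and let $\rho$ be small. The set $D$ of Lemma \ref{lem-sup} is bounded and lies in $B(\xi,2\rho)\cup W_\rho$. Hence, for every good ball $B$,
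\[
\sup_{B(\xi,\rho/2)}u\le C\int_{B(\xi,2\rho)}g^Nu\,dy+C\int_{D\cap W_\rho}g^Nu\,dy\le C\inf_Bu .
\]
Here we used \eqref{weak} and \eqref{chain} for the first integral and \eqref{tail} for the second. Finitely many of the balls $B(\xi,\rho/2)$, say $B_1,\dots,B_k$, cover $\omega$. They are themselves good, so $\sup_{B_i}u\le C\inf_{B_j}u$ for all $i$ and $j$. Take $U:=B_1\cup\dots\cup B_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-co}]
Since $\omega\subset\Omega^*$, Theorem \ref{thm-main} gives $u(x)\le Cu(y)$ for all $x,y\in\omega$. This contains (ii), for any choice of $\omega'$, and also the last assertion. For $\eta>0$, let $\omega'$ be the closure of the bounded set in (i). Each point $x$ of that set satisfies $B(x,\eta)\subset\Omega(\omega)\cap W_\eta$, so $\omega'$ is a compact subset of $\Omega(\omega)\cap\Omega$.
\end{proof}

\begin{remark}
Step 2 also gives the variant \cite[Corollary 1.6]{Co}, where $g$ may vanish on $\partial\Omega$, for bounded solutions such as those in $C(\bar\Omega)$. Let $\Omega$ be bounded and $g^{-d}\in L^1(\Omega)$. Choose $\eta>0$ with $M_0\,\mu(\Omega\setminus W_\eta)\le\frac12\inf_\Omega b$. By \eqref{two},
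\[
\sup_\Omega u\le\frac12\sup_\Omega u+C\int_{W_\eta}u\,dy .
\]
Covering a compact set $K\subset\Omega$ by finitely many good balls and using \eqref{tail} with $N=0$, we obtain $\sup_\Omega u\le C\inf_Ku$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CV} A. Cornea and J. Vesel\'y, \emph{Martin compactification for discrete potential theory and the mean value property}, Potential Anal. \textbf{4} (1995), 547--569.

\bibitem{CCEM} C. Cort\'azar, J. Coville, M. Elgueta and S. Mart\'inez, \emph{A nonlocal inhomogeneous dispersal process}, J. Differential Equations \textbf{241} (2007), 332--358.

\bibitem{Co10} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations \textbf{249} (2010), 2921--2953; arXiv:1106.5137.

\bibitem{Co} J. Coville, \emph{Harnack type inequality for positive solution of some integral equation}, Ann. Mat. Pura Appl. \textbf{191} (2012), 503--528; arXiv:1302.1677. Statement numbers refer to the arXiv version.

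\bibitem{CH} J. Coville and F. Hamel, \emph{On generalized principal eigenvalues of nonlocal operators with a drift}, Nonlinear Anal. \textbf{193} (2020), 111569; arXiv:1812.11412.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{TZ} H. Tong and T. Zhou, \emph{Generalized principal eigenvalues for nonlocal operators with drift}, preprint (2026), arXiv:2611.06316.

\bibitem{V} W. A. Veech, \emph{A converse to the mean value theorem for harmonic functions}, Amer. J. Math. \textbf{97} (1975), 1007--1027.

\end{thebibliography}

\end{document}
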